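\documentclass[aps,pra,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\begin{document}

\title{Spin-Dipole Polarizability and Oscillation of a Binary Bose-Einstein Condensate\\ beyond the Local Density Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading finite-size corrections to the spin-dipole (SD) polarizability, and to the frequency of every spin mode, of a symmetric two-component Bose--Einstein condensate in an arbitrary three-dimensional harmonic trap. They originate in a surface layer, scale with the atom number as $N^{-4/15}$, and grow toward the miscible-immiscible transition, where their coefficient is found in closed form. The sum rule relating the SD frequency to the polarizability is exact at this order and first fails at order $N^{-8/15}\ln N$. These expansions are proved within Gross--Pitaevskii theory, with remainders uniform in the couplings. A scaling form extends the description up to the transition. For sodium it gives the analytic estimate $\omega_{\rm SD}/\omega_x\simeq0.216$, compared with the local density value $0.189$ and the measured $0.218(2)$.
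\end{abstract}

\maketitle

\section{Introduction}

A miscible mixture of two Bose--Einstein condensates supports spin excitations, in which the components move against each other. Their energy is set by the difference between the intra- and intercomponent couplings $g$ and $g_{\uparrow\downarrow}$. In a harmonic trap the local density approximation (LDA) predicts, for the linear spin-dipole (SD) polarizability and for the SD frequency \cite{Sartori15},
\begin{equation}\label{LDA}
\mathcal P=\frac1\delta,\qquad \omega_{\rm SD}=\sqrt\delta\,\omega_x,\qquad \delta\equiv\frac{g-g_{\uparrow\downarrow}}{g+g_{\uparrow\downarrow}} .
\end{equation}
Bienaim\'e \emph{et al.} measured both quantities in sodium \cite{Bienaime16}. Although their cloud contained $2\times10^6$ atoms, the LDA value $\omega_{\rm SD}/\omega_x=0.189$ fell well below the value $0.213$ from their simulation of the Gross--Pitaevskii equation (GPE) and below their most precise measurement, $0.218(2)$. They attributed the difference to the large spin healing length. They also found numerically that the sum rule estimate $\omega_{\rm SD}=\omega_x/\sqrt{\mathcal P}$ stays accurate to $1\%$ when $\mathcal P$ is taken from the GPE.

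The same mixture has since been used to study spin superfluidity and spin sound \cite{Fava18,Cominotti22}, and beyond-mean-field shifts of $\omega_{\rm SD}$ have been calculated within the LDA \cite{Romito21}. The kinetic energy neglected by the LDA is known to displace the transition \cite{Navarro09,Bisset18}, and the asymptotic displacement was recently obtained in one dimension \cite{Liu26}. Its effect on the equilibrium surface is understood for one component \cite{Dalfovo96,Gallo11,Karali15} and for two \cite{Polo15}. For the density modes of a single condensate it shifts the frequencies by only $N^{-4/5}$, up to a logarithm \cite{Fetter98,Zambelli01}. To our knowledge the corresponding law for spin modes has not been derived.

In this paper we show that the spin channel has a much larger correction, which is the counterpart of the surface term in the dipole polarizability of nuclei \cite{Lipparini89}. The spin response is that of the LDA with a layer of thickness $K(\delta)\ell$ removed from the surface of the cloud, where
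\begin{equation}\label{ell}
\ell=\left(\frac{\hbar^2}{4m\delta\,|\nabla V|}\right)^{1/3},
\end{equation}
$V$ is the trapping potential and $K$ is a universal function. This function vanishes at $\delta=1$, where spin and density modes coincide, so the effect is absent in a single condensate. We obtain the shifts of $\mathcal P$ and of all spin frequencies, the leading error of the sum rule, and the finite polarizability that replaces the divergence of Eq.~(\ref{LDA}). All results concern the linear response of the GPE at zero temperature. The supporting estimates are proved in the appendices.

\section{Mixture at equilibrium}

We consider equal populations in the trap $V=m\sum_i\omega_i^2x_i^2/2$, with $g+g_{\uparrow\downarrow}>0$. Energies are measured in units of the chemical potential $\mu$ and lengths in units of $R_x=(2\mu/m\omega_x^2)^{1/2}$. Each component has the wave function $[\mu/(g+g_{\uparrow\downarrow})]^{1/2}\psi$, where $\psi$ is the positive decaying solution of
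\begin{equation}\label{GPE}
L_0\psi=0,\qquad L_0=-\epsilon^2\nabla^2+\rho-p,\qquad \rho=\psi^2,\qquad p=1-\sum_i\lambda_i^2x_i^2 .
\end{equation}
Here $\epsilon=\hbar\omega_x/2\mu$ and $\lambda_i=\omega_i/\omega_x$. The Thomas--Fermi (TF) density is $p_+=\max(p,0)$ and fills the ellipsoid $\Omega=\{p>0\}$. The surface widths of the density and of the spin response are set by
\begin{equation}
s=\epsilon^{2/3},\qquad \eta=\frac s\gamma=\frac{1}{2\delta^{1/3}}\left(\frac{\hbar\omega_x}{\mu}\right)^{2/3},\qquad \gamma=(2\delta)^{1/3}.
\end{equation}
In these units $\ell=\eta|\nabla p|^{-1/3}$. Since $\mu\propto N^{2/5}$ at large $N$, one has $\eta\propto\delta^{-1/3}N^{-4/15}$.

We fix the $\lambda_i$ and an arbitrary upper bound on $\delta$, so that $s\le C\eta$. All constants $C$ and all $O(\cdot)$ terms are independent of $\epsilon$ and $\delta$. In particular, $\delta$ may tend to zero as $N$ grows.

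The edge of the cloud is described by the Hastings--McLeod solution of $\nu''=\nu^3-\tau\nu$ \cite{Hastings80,Dalfovo96}. It is positive and increasing, with $\nu^2=\tau-1/(4\tau^2)+O(\tau^{-5})$ for $\tau\to+\infty$ and $\nu\sim\sqrt2\,{\rm Ai}(-\tau)$ for $\tau\to-\infty$. These expansions may be differentiated. Let $\beta$ be a smooth positive function, even in each coordinate and equal to $|\nabla p|^{2/3}$ for $p\le1/2$. We define
\begin{equation}
\zeta=\frac p\beta,\qquad \tau=\frac\zeta s,\qquad t=\frac\zeta\eta,\qquad n(t)=\gamma\,\nu^2(t/\gamma),\qquad \tilde\rho=\tilde\psi^2=s\beta\nu^2(\tau)=\eta\beta n(t),
\end{equation}
and note that $|\nabla\zeta|^2=\beta+O(|\zeta|)$.

To state how well $\tilde\rho$ approximates $\rho$, put $w=(s^2+p^2)^{1/2}$, $h=\psi-\tilde\psi$, $Z=\nabla\ln(\rho/\tilde\rho)$ and $\|\phi\|^2=\int\rho(|\nabla\phi|^2+\phi^2)$. Appendix \ref{A} shows that for small $s$
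\begin{gather}
\rho\le C(s+p_+),\qquad \rho\ge w/C\ \text{ for } p\ge-s,\qquad L_0+\rho\ge w/C,\label{E1}\\
\int\left[wh^2+(\rho-\tilde\rho)^2+s^3\rho|Z|^2\right]\le Cs^5,\label{E2}\\
\int_{p<a}(1+w^{-1})\rho\phi^2\le C(s+a)^{1/2}\|\phi\|^2\qquad(0\le a\le1).\label{E3}
\end{gather}
Below, ``inside'' refers to $\Omega$ and ``outside'' to the part of a fixed bounded set where $p<0$. Equation (\ref{E2}), the bound $\rho\le2\tilde\rho+2h^2$ and the asymptotics of $\nu$ give
\begin{equation}\label{E4}
\int|\rho-p_+|\le Cs^2,\qquad \int_{\rm out}w^k\rho\le Cs^{k+2}\quad(-1\le k\le3).
\end{equation}

\section{Spin-dipole polarizability}

A spin perturbation has the form $\psi_{\uparrow,\downarrow}=\psi\pm(u+iv)$. With time in units of $\hbar/\mu$, the linearized GPE reads
\begin{equation}\label{BdG}
\dot u=L_0v,\qquad \dot v=-L_\delta u,\qquad L_\delta=L_0+2\delta\rho .
\end{equation}
If the two traps are shifted by $\mp x_0$, the static response obeys $L_\delta u=-2x_0x\psi$. The centers of mass separate by $d=-4\int x\psi u/\int\rho$, and $\mathcal P=d/2x_0$. Therefore
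\begin{equation}\label{PQ}
\delta\,\mathcal P=\frac{Q(x)}{E(x)},\qquad E(\phi)=\frac12\int\rho|\nabla\phi|^2,\qquad Q(\phi)=2\delta\langle\psi\phi,L_\delta^{-1}\psi\phi\rangle .
\end{equation}
Since $\langle\psi f,L_0\psi f\rangle=\epsilon^2\int\rho|\nabla f|^2$, the susceptibility $Q$ satisfies the variational principle
\begin{equation}\label{var}
Q(\phi)=\max_f\left[2\int\rho\phi f-B(f)\right],\qquad B(f)=\int\left(\rho^2f^2+\eta^3\rho|\nabla f|^2\right).
\end{equation}
We use the same letters for the associated bilinear forms. The operator inequality in Eq.~(\ref{E1}) implies
\begin{equation}\label{coer}
B(f)\ge C^{-1}\int w\rho f^2,\qquad Q(\phi)\le C\int\rho\phi^2/w .
\end{equation}

The LDA drops the gradient term in $B$. Its maximizer $\phi/p$ diverges at the edge, so the gradient must be kept there. This leads to the layer equation
\begin{equation}\label{layer}
-(nF')'+n^2F=n,\qquad G\equiv nF,\qquad K(\delta)\equiv\int_{-\infty}^{\infty}[\theta(t)-G(t)]\,dt ,
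\end{equation}
where $\theta$ is the step function, and $F(t)$ vanishes at $+\infty$ and grows at most polynomially at $-\infty$. Appendix \ref{B} shows that
\begin{equation}\label{Fb}
\begin{aligned}
&0<G\le Cn',\qquad |F'|\le C &&\text{for all }t,\\
&F\le\frac C{1+t},\qquad |F'|\le\frac C{(1+t)^2},\qquad |1-G|\le\frac C{(1+t)^3} &&\text{for }t\ge0 .
\end{aligned}
\end{equation}
It also shows that $\delta^{-1/3}K(\delta)$ is strictly decreasing, that $K(1)=0$, and that near the transition
\begin{equation}\label{kappa}
K(\delta)=\kappa+O\!\left(\delta\ln\frac1\delta\right),\qquad \kappa=\frac{2\pi}{3^{5/6}}\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}=0.6426\ldots
\end{equation}

Our first result is that, for every fixed smooth potential $U$ of compact support,
\begin{equation}\label{surface}
Q(U)=\int_\Omega U^2-K(\delta)\oint_{\partial\Omega}\ell\,U^2dS+O(\eta^2)\qquad(\eta\to0).
\end{equation}
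For the dipole this gives
\begin{equation}\label{P}
\mathcal P=\frac{g+g_{\uparrow\downarrow}}{g-g_{\uparrow\downarrow}}\left[1-\frac52K(\delta)I_+\eta+O(\eta^2)\right],\qquad
I_\pm=\frac3{4\pi}\int_{|\mathbf e|=1}e_x^2\Big(4\sum_i\lambda_i^2e_i^2\Big)^{\pm1/3}d\mathbf e .
\end{equation}
In a spherical trap with small $\delta$, the leading relative correction is $-1.275\,\delta^{-1/3}(\hbar\omega_x/\mu)^{2/3}$.

To prove Eq.~(\ref{surface}), we set $q=U/\beta$ and use the trial function $f=qF(t)/\eta$, for which $\tilde\rho f=UG$. We first show that it is close to the true maximizer $f_U$. For a function $H(t)$, the product rule gives
\begin{equation}\label{div}
\frac1\rho\nabla\cdot(\rho\,qH\nabla\zeta)=\frac{q|\nabla\zeta|^2}{\eta}\frac{(nH)'}{n}+O\big(|H|(1+|Z|)\big).
\end{equation}
We insert $\nabla f=\eta^{-2}qF'\nabla\zeta+\eta^{-1}F\nabla q$ in $B$ and integrate the first term by parts. By Eqs.~(\ref{layer}) and (\ref{div}), for any $v$,
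\begin{gather}
B(f_U-f,v)=\int\rho\,r\,v-\eta^2\int\rho F\nabla q\cdot\nabla v,\label{res}\\
r=q(\beta-|\nabla\zeta|^2)(1-G)-(\rho-\tilde\rho)f+O\big(\eta(1+|Z|)\big).\nonumber
\end{gather}
The first term of $r$ is $O(\eta)$ inside and $O(w)$ outside. For the second, $|f|\le C/\eta$ inside, while outside $|f|\le Cw/(s\eta)$ and $(\rho-\tilde\rho)^2\le Csh^2$. Hence Eq.~(\ref{E2}) gives
\begin{equation}\label{sq}
\int(\rho-\tilde\rho)^2f^2\le Cs^4/\eta^2\le C\eta^2 .
\end{equation}
With Eqs.~(\ref{E1}), (\ref{E2}) and (\ref{E4}) we obtain $\int\rho r^2/w\le C\eta^2$. Moreover $\int\rho F^2|\nabla q|^2\le C\eta$, because $\rho F^2\le C\eta$ inside and $F\le Cw/s$ outside. By the Schwarz inequality and Eq.~(\ref{coer}), both terms of Eq.~(\ref{res}) are at most $C\eta B(v)^{1/2}$. Thus
\begin{equation}\label{close}
B(f_U-f)\le C\eta^2 .
\end{equation}

Since $Q(U)=J+B(f_U-f)$ with $J=2\int\rho Uf-B(f)$, it remains to evaluate $J$. Replacing $\rho$ by $\tilde\rho$ in $J$ produces the error (\ref{sq}) and the error
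\[
\int(\rho-\tilde\rho)\left[2Uf(1-G)-\eta^3|\nabla f|^2\right].
\]
Inside, the bracket is $O(\eta^{-1}(1+t)^{-4})$ and the contribution is $O(s^{5/2}\eta^{-1/2})$. Outside, the bracket is $O(w/s\eta)$, and $\int_{\rm out}w|h|(\psi+\tilde\psi)\le Cs^4$ gives a contribution $O(s^3/\eta)$. Both are $O(\eta^2)$. After the replacement, the terms containing $\nabla q$ or $|\nabla\zeta|^2-\beta$ are bounded by $C(\eta G|F'|+\eta^2GF+\eta|t|nF'^2)$, whose volume integral is also $O(\eta^2)$. We are left with
\begin{equation}
J=\int_\Omega U^2-\int U^2\,\mathcal E(t)+O(\eta^2),\qquad \mathcal E=\theta-2G+G^2+nF'^2 .
\end{equation}
As $\mathcal E=O((1+|t|)^{-3})$, integration over the level surfaces of $\zeta$ turns the second integral into $\int\mathcal E\,dt\oint\ell U^2dS+O(\eta^2)$. Multiplying Eq.~(\ref{layer}) by $F$ gives $\int nF'^2dt=\int G(1-G)dt$, so $\int\mathcal E\,dt=K$. This proves Eq.~(\ref{surface}).

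By Eqs.~(\ref{E2}) and (\ref{coer}), cutting off the function $x$ at a fixed distance from $\Omega$ changes $Q(x)$ by $O(s^{5/2})$. Also $E(x)=\frac12\int_\Omega p+O(s^2)=\int_\Omega x^2+O(s^2)$. Mapping $\Omega$ onto the unit ball then yields Eq.~(\ref{P}).

\section{Spin-dipole oscillation}

With $v=\psi\phi$, the normal modes of Eq.~(\ref{BdG}) solve
\begin{equation}\label{eig}
E(\phi,\cdot)=\frac{\omega^2}{\delta\,\omega_x^2}\,Q(\phi,\cdot).
\end{equation}
The SD mode is the lowest solution odd in $x$, and the sum rule estimate is the Rayleigh quotient of $\phi=x$. For every atom number,
\begin{equation}\label{bounds}
\sqrt\delta\,\omega_x<\omega_{\rm SD}\le\omega_x/\sqrt{\mathcal P}\qquad(0<\delta<1).
\end{equation}
To obtain the lower bound, note that at fixed $\psi$ Eq.~(\ref{var}) makes $Q$ strictly increasing in $\delta$ on nonzero odd functions. At $\delta=1$, the identities $L_0(x\psi)=-2\epsilon^2\partial_x\psi$ and $L_1\partial_x\psi=-2x\psi$ show that $\phi=x$ is a mode with $E=Q$. It is the lowest odd mode by the Perron--Frobenius theorem, because on the half-space $x>0$, with Dirichlet conditions, both $x\psi$ and the kernel of $L_0^{-1}L_1^{-1}$ are positive. Hence $E>Q$ on nonzero odd functions when $\delta<1$.

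For $\eta\to0$, the values of $\omega^2/\delta\omega_x^2$ converge, with their multiplicities, to the eigenvalues $\Lambda$ of the hydrodynamic equation \cite{Stringari96}
\begin{equation}\label{hydro}
-\tfrac12\nabla\cdot(p\nabla U)=\Lambda U ,
\end{equation}
whose eigenfunctions are polynomials (Appendix \ref{C}). Our second result is that for each fixed mode, normalized by $\int_\Omega U^2=1$,
\begin{equation}\label{modes}
\frac{\omega^2}{\delta\,\omega_x^2}=\Lambda+\Lambda K\oint_{\partial\Omega}\ell\,U^2dS-2\Lambda^2K^2\ln\frac1\eta\oint_{\partial\Omega}\frac{\ell^2U^2}{|\nabla p|}dS+O(\eta^2).
\end{equation}
If $\Lambda$ is degenerate, the quadratic form on the right is to be diagonalized on its eigenspace.

In the odd sector, $U\propto x$ gives the lowest eigenvalue, $\Lambda=1$, and it is simple. This follows from the identity $\frac12\int_\Omega p|\nabla U|^2-\int_\Omega U^2=\frac12\int_\Omega px^2|\nabla(U/x)|^2$ for odd polynomials. Equations (\ref{P}) and (\ref{modes}) then give
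\begin{align}
\omega_{\rm SD}&=\sqrt{\frac{g-g_{\uparrow\downarrow}}{g+g_{\uparrow\downarrow}}}\;\omega_x\left[1+\frac54KI_+\eta-\frac52K^2I_-\eta^2\ln\frac1\eta+O(\eta^2)\right],\label{SD}\\
\frac{\omega_{\rm SD}\sqrt{\mathcal P}}{\omega_x}&=1-\frac52K^2I_-\eta^2\ln\frac1\eta+O(\eta^2).\label{sumrule}
\end{align}
The first-order terms cancel in Eq.~(\ref{sumrule}). This explains how the sum rule can remain accurate when the LDA is not, as observed in Ref.~\cite{Bienaime16}.

To prove Eq.~(\ref{modes}), we cut off $U$ at a fixed distance from $\Omega$ and add the flow that compensates for the spin density missing from the layer:
\begin{equation}
\Phi=U+\xi,\qquad \xi=\eta\,q_1\Xi(t),\qquad q_1=\frac{2\Lambda U}{\beta^2},\qquad n\Xi'=n-\int_{-\infty}^tG,\qquad \Xi(1/\eta)=0 .
\end{equation}
By Eq.~(\ref{Fb}), $\Xi'$ is bounded, and $\Xi'=K/(1+t)+O((1+t)^{-2})$ for $t\ge0$. Thus $|\Xi|\le C(1+|\ln(\eta+\zeta)|)$ inside and $|\Xi|\le C(\ln\eta^{-1}+w/\eta)$ outside. On the support of $U$ this gives
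\begin{equation}\label{Xi}
\int\rho\,\Xi^2/w\le C,\qquad \int\rho w\,\Xi'^2\le C\eta^2,\qquad \int\rho|\Xi\,\Xi'|\le C\eta .
\end{equation}
In particular $Q(\xi)=O(\eta^2)$.

Since $p=\beta\zeta$, Eq.~(\ref{hydro}) implies, away from the cutoff,
\[
\tfrac12\nabla\cdot(\tilde\rho\nabla U)=-\Lambda Un'+\tfrac12\eta\,(n-tn')\nabla\cdot(\beta\nabla U).
\]
We combine this with Eq.~(\ref{div}), applied to $q_1$ and $H=\Xi'$, and with $\tilde\rho f=UG$. The leading terms cancel because $(n\Xi')'=n'-G$, and we find
\begin{gather}
E(\Phi,\phi)-\Lambda\int\rho f\phi=-\int\rho\,r_1\phi+\frac\eta2\int\rho\,\Xi\nabla q_1\cdot\nabla\phi,\\
|r_1|\le C\left(\frac{|t|\,|n'-G|+|n-tn'|}{n}+|\Xi'|+|Z|\right).\nonumber
\end{gather}
Apart from the term $|Z|$, $r_1$ is $O(1/(1+t))=O(\eta/w)$ inside and $O((w/s)^{3/2})$ outside. The latter bound also holds in the cutoff region, where $w\ge1/C$ and each uncancelled term is $O(s^{-3/2})$. By Eqs.~(\ref{E2}) and (\ref{E4}), $\int\rho wr_1^2\le C\eta^2$.

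Now let $T=E-\Lambda Q$. We have $Q(U,\phi)=\int\rho f_U\phi$, and $|\int\rho(f_U-f)\phi|\le C\eta\,Q(\phi)^{1/2}$ by Eq.~(\ref{close}). Together with $Q(\xi)=O(\eta^2)$, this gives
\begin{equation}\label{quasi}
|T(\Phi,\phi)|\le C\eta\Big(\int\rho\phi^2/w\Big)^{1/2}+\eta\int\rho|\Xi||\nabla q_1||\nabla\phi|\le C\eta\|\phi\| ,
\end{equation}
where the last step uses Eq.~(\ref{E3}). For $\phi=\xi$, the first inequality and Eq.~(\ref{Xi}) give $T(\Phi,\xi)=O(\eta^2)$. Therefore
\begin{equation}
T(\Phi)=T(U)+2T(\Phi,\xi)-T(\xi)=T(U)-E(\xi)+O(\eta^2).
\end{equation}
By Eqs.~(\ref{E4}) and (\ref{surface}), $T(U)=\Lambda K\oint\ell U^2dS+O(\eta^2)$. By Eqs.~(\ref{E4}) and (\ref{Xi}),
\begin{equation}
E(\xi)=\frac12\int_\Omega p\,q_1^2|\nabla\zeta|^2\Xi'^2+O(\eta^2)=2\Lambda^2K^2\eta^2\ln\frac1\eta\oint\frac{U^2}{\beta^{5/2}}dS+O(\eta^2).
\end{equation}
On the surface $\eta^2\beta^{-5/2}=\ell^2/|\nabla p|$. Since $Q(\Phi)=1+O(\eta)$, the Rayleigh quotient $\Lambda+T(\Phi)/Q(\Phi)$ equals the right side of Eq.~(\ref{modes}).

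We pass to the exact eigenvalues by the usual gap argument \cite{Kato49}. By Appendix \ref{C}, $\|\phi\|^2\le C(E+Q)(\phi)$, and the eigenvalues that do not tend to $\Lambda$ stay a fixed distance from it. Expand $\Phi$ in exact modes. Equation (\ref{quasi}) shows that its component along these distant modes has $E+Q=O(\eta^2)$. Removing this component changes $T(\Phi)$ and $Q(\Phi)$ by $O(\eta^2)$. As $U$ runs over the eigenspace of $\Lambda$, the remaining components span the exact modes that tend to $\Lambda$, because the dimensions agree. This proves Eq.~(\ref{modes}). Every step respects parity, so the result also holds within the odd sector.

\section{Vicinity of the transition}

At fixed $N$, the layer fills the cloud as $\delta\to0$. The density is then still given by the TF profile, but the gradient term in Eq.~(\ref{var}) matters everywhere, as it does for the one-dimensional threshold of Ref.~\cite{Liu26}. For $\alpha=2\delta/\epsilon^2=\eta^{-3}$ and odd $\phi$, define
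\begin{equation}\label{X}
X_\alpha(\phi)=\max_{f\ \rm odd}\int_\Omega\left(2p\phi f-p|\nabla f|^2-\alpha p^2f^2\right),\qquad Y_\alpha(\phi)=\frac{\int_\Omega p|\nabla\phi|^2}{4X_\alpha(\phi)} .
\end{equation}
Appendix \ref{C} proves that for $\epsilon\to0$, uniformly in $\delta$ down to and including $\delta=0$,
\begin{equation}\label{scaling}
\frac1{\mathcal P}=\epsilon^2Y_\alpha(x)[1+o(1)],\qquad \frac{\omega_{\rm SD}^2}{\omega_x^2}=\epsilon^2\min_{\phi\ \rm odd}Y_\alpha(\phi)\,[1+o(1)].
\end{equation}

An explicit bound follows from multiples of the cubic polynomial $f=x(1-c/9+\sum_ic_i\lambda_i^2x_i^2)$, where $c=3c_x+c_y+c_z$. Put $A=1/\alpha$. The moments of the unit ball give, in units of $\int_\Omega x^2$,
\begin{gather*}
\int_\Omega pxf=\frac27,\qquad \int_\Omega\left(p^2f^2+Ap|\nabla f|^2\right)=\frac8{63}D,\\
D=1+\frac{63}4A-\Big(\frac4{99}-A\Big)c-\frac1{18}\Big(\frac{20}{1287}+A\Big)c^2+\sum_id_ic_i^2,
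\end{gather*}
with $d_x=\frac6{143}+\frac92A$ and $d_{y,z}=\frac2{143}+(\frac12+\lambda_{y,z}^2)A$. At fixed $c$, the minimum of the last sum is $c^2/\Sigma$, where $\Sigma=9/d_x+1/d_y+1/d_z$. Minimizing over $c$ yields
\begin{equation}\label{cubic}
\epsilon^2\min_\phi Y_\alpha(\phi)\le\epsilon^2Y_\alpha(x)\le\delta\left[\frac{14}9+\frac{49}2A-\frac{7\,(4/99-A)^2}{18/\Sigma-20/1287-A}\right].
\end{equation}

The second inequality becomes an equality for $\alpha\to0$. Indeed, $-\nabla\cdot p\nabla$ is invertible on the span of $x,x^3,xy^2,xz^2$, which contains $xp$, so the maximizer lies in this span. Taking the limit, we find that at $g_{\uparrow\downarrow}=g$
\begin{equation}\label{crit}
\mathcal P=\frac{16}{63}\,\frac{8-b}{6-b}\left(\frac\mu{\hbar\omega_x}\right)^2[1+o(1)],\qquad b=\frac{\omega_x^2}{\omega_x^2+2\omega_y^2}+\frac{\omega_x^2}{\omega_x^2+2\omega_z^2}.
\end{equation}

The experiment of Ref.~\cite{Bienaime16} has $\delta=0.0357$, $\mu/k_B\simeq200$~nK and $[\omega_x,\omega_y,\omega_z]/2\pi=[47.7,207.2,156.8]$~Hz. Along the tightest axis $\ell$ is $16\%$ of the TF radius. The layer is therefore not thin, and we use the scaling form. With $A=4.59\times10^{-4}$ and $\Sigma=300.3$, the bracket in Eq.~(\ref{cubic}) equals $1.313$. This gives $\mathcal P\simeq21.3$ and $\omega_{\rm SD}/\omega_x\simeq0.216$, against the LDA values $28.0$ and $0.189$. The frequency is within $2\%$ of the GPE value $0.213$ and close to the measured $0.218(2)$. These numbers are estimates: Eq.~(\ref{cubic}) is one-sided, and we have not bounded the $o(1)$ terms at this particular $N$. The scattering lengths also add a common uncertainty of about $8\%$ to all the theoretical frequencies.

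\section{Conclusion}

We have determined the leading departure from the LDA of the SD polarizability and of all spin-mode frequencies of a trapped symmetric mixture. One surface coefficient $K(\delta)$ controls these corrections as well as the leading error of the sum rule. For $0<g_{\uparrow\downarrow}<g$, the LDA overestimates the polarizability and underestimates the SD frequency at every atom number. The error decays only as $N^{-4/15}$, so halving it takes about thirteen times more atoms. It must therefore be taken into account when the SD frequency is used to measure $g-g_{\uparrow\downarrow}$ or beyond-mean-field effects \cite{Romito21}. The role of the layer at finite displacement and at finite temperature remains to be studied.

\appendix

\section{Ground-state estimates}\label{A}

Related estimates are known for radial traps \cite{Gallo11} and planar traps \cite{Karali15}. We give a direct proof of those needed here.

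Define $\mathcal R$ by $\tilde L\tilde\psi=0$, with $\tilde L=-\epsilon^2\nabla^2+\tilde\rho-p-\mathcal R$. Differentiation gives
\[
\mathcal R=s(\beta-|\nabla\zeta|^2)\,\nu''/\nu+O(s^2\nu'/\nu+s^3).
\]
On all of $\mathbb R^3$ one has $|\beta-|\nabla\zeta|^2|\le C\min(\beta,|\zeta|)$. Hence $|\mathcal R|\le Cs^2/(1+\tau)$ for $\tau\ge0$, $|\mathcal R|\le Cs^2(1+\tau^2)$ for $\tau\le0$, and $|\mathcal R|\le Cw$ everywhere. In particular $\int\mathcal R^2\tilde\rho/w\le Cs^5$.

\emph{Proof of Eq.~(\ref{E1}).} Let $\psi_1$ be a subsolution and $\psi_2$ a positive supersolution of the GPE. The ratio $\psi_1/\psi_2$ cannot have a maximum larger than one, since at a maximum $\psi_1^2-p\le\epsilon^2\nabla^2\psi_1/\psi_1\le\epsilon^2\nabla^2\psi_2/\psi_2\le\psi_2^2-p$.

Because $\epsilon^2|\nabla^2w^{1/2}|\le Csw^{1/2}$, the function $(Mw)^{1/2}$ is a supersolution for a large constant $M$. Thus $\rho\le Mw$. Where $p<0$, $\psi$ is subharmonic and decays, so $\rho\le Ms$ there.

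For the lower bound take $\psi_1=\tilde\psi/2-c_0s^{1/2}$ with a small constant $c_0$. Where $\psi_1>0$, $\tau$ is bounded below, and $|\mathcal R|\le\tilde\rho/4$ for small $s$. There
\[
(-\epsilon^2\nabla^2+\psi_1^2-p)\psi_1\le-\tilde\psi^3/4+c_0s^{1/2}p\le0,
\]
since $\tau\le C\nu^3$. Hence $\psi\ge\psi_1$, and $\psi_1\ge(w/C)^{1/2}$ for $p\ge-s$ if $c_0$ is small enough.

Finally, $L_0\ge0$ gives $M(L_0+\rho)\ge L_0+M\rho\ge M\rho-p\ge w/C$ for large $M$. In the same way $L_0+\tilde\rho\ge w/C$.

\emph{Proof of Eq.~(\ref{E2}).} Subtracting the equations for $\psi$ and $\tilde\psi$ gives $(L_0+\tilde\rho+\psi\tilde\psi)h=-\mathcal R\tilde\psi$. Therefore
\[
C^{-1}\int wh^2\le\langle h,(L_0+\tilde\rho)h\rangle\le Cs^{5/2}\Big(\int wh^2\Big)^{1/2},
\]
and both quantities are $O(s^5)$. The other two terms are bounded by $(\rho-\tilde\rho)^2\le Cwh^2$ and by
\[
\frac{s^3}4\int\rho|Z|^2=\epsilon^2\int\tilde\rho\,|\nabla(h/\tilde\psi)|^2=\langle h,\tilde Lh\rangle\le\langle h,(L_0+\tilde\rho+Cw)h\rangle .
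\]

\emph{Proof of Eq.~(\ref{E3}).} On each ray from the origin use the coordinate $u=p+2s\ge s$. If $v$ vanishes for $p\ge1/2$, integration by parts gives $\int u^{-1/2}v^2du\le-4\int u^{1/2}vv'du$. Hence $\int u^{-1/2}v^2du\le16\int u^{3/2}v'^2du$. With a fixed cutoff and Eq.~(\ref{E1}), this gives $\int_{p>-s}w^{-1/2}\phi^2\le C\|\phi\|^2$, which controls the region $-s<p<a$.

For the remaining region, let $\chi$ equal $1$ for $p\le-s$ and $0$ for $p\ge0$, with $|\nabla\chi|\le C/s$. Since $L_0\ge-p$,
\[
\int_{p<-s}|p|\rho\phi^2\le s^3\int\rho|\nabla(\chi\phi)|^2\le Cs^3\|\phi\|^2+Cs^2\int_{-s<p<0}\phi^2\le Cs^{5/2}\|\phi\|^2 .
\]
In this region $1+w^{-1}\le2|p|/s^2$, which completes the proof.

\section{Surface layer}\label{B}

We write $\asymp$ for two-sided bounds with uniform constants. The asymptotics of $\nu$ give, with $\tau=t/\gamma$,
\[
\begin{aligned}
&n\asymp\gamma+t,\quad n'\asymp1,\quad |(n-t)^{(j)}|\le C\gamma^{1-j}(1+\tau)^{-2-j}\ \ (j=0,1,2) &&\text{for }t\ge0,\\
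&n'/n\asymp\gamma^{-1}(1+|\tau|)^{1/2},\quad n\le C\gamma e^{-|\tau|} &&\text{for }t\le0,
\end{aligned}
\]
and $\int_{-\infty}^tn\le Cn^2/n'$ for all $t$.

\emph{Proof of Eq.~(\ref{Fb}).} The layer equation reads $\mathcal AF=1$, where $\mathcal A=-\partial_t^2-(n'/n)\partial_t+n$ obeys the maximum principle. Take $W=1/(t+t_0)$ for $t\ge0$ and $W=1/t_0-t/t_0^2$ for $t\le0$. For a large fixed $t_0$ one has $\mathcal AW\ge1/C$: the only negative term, $-2/(t+t_0)^3$, is dominated by the drift term for $0\le t\le1$ and by $nW$ for $t\ge1$. The Dirichlet solutions on growing intervals therefore increase to a solution with $0<F\le CW$. It is unique, because the difference $F_1$ of two solutions has $nF_1F_1'$ nondecreasing from $0$ at $-\infty$, while $F_1(+\infty)=0$.

Integrating $(nF')'=n(G-1)$ from $-\infty$ gives $|F'|\le Cn/n'$. The integration constant vanishes because $F$ does not grow exponentially. A further integration gives $F\le Cn'/n$ for $t\le0$, and for $t\ge0$ this follows from $F\le CW$. Thus $G\le Cn'$.

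At large $t$, $\mathcal A(F-1/n)=-(\ln n)''/n=O(t^{-3})$ and $\mathcal At^{-4}\ge t^{-3}/C$. The maximum principle gives $F-1/n=O(t^{-4})$, that is, $G=1+O(t^{-3})$. Then $nF'$ tends to a constant with error $O(1/t)$. The constant is zero because $F$ is bounded, so $F'=O(t^{-2})$.

\emph{Sign of $K$.} In terms of $a(\tau)=\gamma F(\gamma\tau)$, the identity $K=\int\mathcal E\,dt$ becomes
\[
\frac K\gamma=\int\left[\theta-2\nu^2a+\nu^4a^2+\frac{\nu^2a'^2}{2\delta}\right]d\tau .
\]
The layer equation says that $a$ minimizes this convex functional. Using the minimizer for one value of $\delta$ as a trial function for a larger value shows that $K/\gamma$ is strictly decreasing. At $\delta=1$, differentiating the equation for $\nu$ shows that $a=2\nu'/\nu$. Then $G=n'$ and $K(1)=0$.

\emph{Proof of Eq.~(\ref{kappa}).} For $\gamma\to0$, $n$ tends to $t_+$. To solve the limiting equation, consider
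\[
F_0(t)=\frac1{2\pi i}\int_{{\rm Re}\,\sigma=1/2}\mathcal M(\sigma)t^{-\sigma}d\sigma,\qquad
\mathcal M(\sigma)=\frac{2\pi}{3\sqrt3}\,9^{(\sigma-1)/3}\frac{\Gamma(\sigma/3)^2}{\Gamma(1/3)^2}\frac{\sin(\pi\sigma/3)}{\sin[\pi(1-\sigma)/3]} .
\]
The function $\mathcal M$ decays exponentially along vertical lines and obeys $\mathcal M(\sigma+3)=\sigma^2\mathcal M(\sigma)$. In the strip $-3<{\rm Re}\,\sigma<7$ it has only simple poles, at $-2$, $0$, $1$ and $4$, with residue $-1$ at $\sigma=1$. Shifting the contour by $3$ gives $(t\partial_t)^2F_0=t^3F_0-t^2$, which is Eq.~(\ref{layer}) with $n=t$. The poles give $F_0=F_0(0)+O(t^2)$ at small $t$ and $F_0=1/t+O(t^{-4})$ at large $t$, with the corresponding bounds on $F_0'$. For $1<{\rm Re}\,\sigma<4$, $\mathcal M$ is the Mellin transform of $F_0-1/t$. Hence
\[
\int_0^\infty(1-tF_0)\,dt=-\mathcal M(2)=\kappa .
\]

Extend $F_0$ as a constant to $t<0$. Testing the equation for $F$ with $F_0$, and the equation for $F_0$ with $F$, gives
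\[
\kappa-K=\int(n-t_+)\left[F+F_0-(n+t_+)FF_0-F'F_0'\right]dt .
\]
The identity $(\nu'^2+\tau\nu^2-\nu^4/2)'=\nu^2$ implies $\int(n-t_+)dt=0$, so we may subtract $F(0)+F_0(0)$ from the bracket. What remains is $O(\gamma+|t|)$ for $t\le1$ and bounded for $t\ge1$. With the bounds on $n-t_+$ above, the integral is $O(\gamma^3\ln\gamma^{-1})$.

\section{Convergence of the spectrum}\label{C}

Let $\mathcal H$ be the space of functions with $\int_\Omega p(|\nabla\phi|^2+\phi^2)<\infty$. The one-dimensional inequality of Appendix \ref{A} with $s\to0$, together with Rellich's theorem, shows that $\mathcal H$ embeds compactly in $L^2(\Omega)$. The operator in Eq.~(\ref{hydro}) is symmetric and does not raise the degree of a polynomial. It therefore has an orthonormal basis of polynomial eigenfunctions $U_i$ in $L^2(\Omega)$. Since $p$ vanishes linearly at the edge, $\frac12\int_\Omega p\nabla U_i\cdot\nabla\phi=\Lambda_i\int_\Omega U_i\phi$ for all $\phi\in\mathcal H$. Hence polynomials are dense in $\mathcal H$, and the $\Lambda_i$ are its min-max values.

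Take a sequence $s\to0$ and functions $\phi_s$ with $\|\phi_s\|\le C$. By Eq.~(\ref{E1}), a subsequence converges to some $\phi\in\mathcal H$, weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^2_{\rm loc}(\Omega)$. In $\Omega$, $\rho$ is bounded and tends to $p$ in measure. Equation (\ref{E3}) excludes concentration at or beyond the edge. Thus
\begin{equation}\label{lim}
\liminf\int\rho|\nabla\phi_s|^2\ge\int_\Omega p|\nabla\phi|^2,\qquad
\int\rho^k\phi_s^2\to\int_\Omega p^k\phi^2\ \ (k=1,2),\qquad
\int\frac{\rho\phi_s^2}w\to\int_\Omega\phi^2 .
\end{equation}

Suppose first that $\eta\to0$. Apply the last limit to $\phi_s-U$, where $U\in C_c^\infty(\Omega)$ approximates $\phi$ in $L^2$. Equations (\ref{coer}) and (\ref{surface}) then give $Q(\phi_s)\to\int_\Omega\phi^2$. A sequence with $\|\phi_s\|=1$ and $(E+Q)(\phi_s)\to0$ is therefore impossible, which proves $\|\phi\|^2\le C(E+Q)(\phi)$. Using the cut-off $U_i$ in the min-max principle shows that the upper limit of the $i$th eigenvalue of Eq.~(\ref{eig}) is at most $\Lambda_i$. Conversely, the first $i$ eigenfunctions, orthonormal for $Q$, have orthonormal limits in $L^2(\Omega)$. By Eq.~(\ref{lim}), the lower limit is at least $\Lambda_i$.

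Suppose next that $\alpha$ has a finite limit. Equation (\ref{scaling}) is exact if $p$ and $\Omega$ in Eq.~(\ref{X}) are replaced by $\rho$ and $\mathbb R^3$. Denote by $X^{(s)}$ the maximum with this replacement. For odd $f$, Eq.~(\ref{lim}) gives $\|f\|^2\le CE(f)$ by contradiction, because an odd constant vanishes. The maximizers for $X^{(s)}(\phi_s)$ are thus bounded in norm, and Eq.~(\ref{lim}) gives $\limsup X^{(s)}(\phi_s)\le X_\alpha(\phi)$. Cut-off polynomial trial functions give the opposite bound on the lower limit. Taking $\phi_s=x$ proves the first relation in Eq.~(\ref{scaling}). Taking for $\phi_s$ first cut-off polynomials and then the exact SD modes proves the second. We have also used that $X_\alpha(\phi)$ is continuous in $\alpha$, with relative error uniform in $\phi$.

Finally let $\alpha\to\infty$. Dropping the gradient gives $\alpha X_\alpha(\phi)\le\int_\Omega\phi^2$. The trial functions $f=U/(\alpha p)$ with odd $U\in C_c^\infty(\Omega)$ give $\alpha X_\alpha(x)\to\int_\Omega x^2$. Both right sides of Eq.~(\ref{scaling}) are then $\delta[1+o(1)]$, and so are both left sides, by Eqs.~(\ref{P}) and (\ref{SD}). Every sequence with $\epsilon\to0$ has a subsequence on which $\alpha$ converges or tends to infinity, so Eq.~(\ref{scaling}) holds uniformly in $\delta$.

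\end{document}
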